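# The homotopy type of spaces of closed spherical curves with constrained curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of the space of closed curves on $S^2$ whose geodesic curvature lies in any prescribed open interval. This proves two conjectures of Saldanha and Zühlke. The proof uses Morse theory for a weighted length whose only closed extremals are multiply covered great circles.

## 1. Introduction

Fix an integer $\ell\ge2$ and $-\infty\le\kappa_1<\kappa_2\le\infty$. Let $\mathcal C_{\kappa_1}^{\kappa_2}$ be the space of $C^\ell$ immersions $\mathbb R/\mathbb Z\to S^2$ with geodesic curvature in $(\kappa_1,\kappa_2)$, with the $C^\ell$ topology. Put
$$\rho=\operatorname{arccot}\kappa_1-\operatorname{arccot}\kappa_2\in(0,\pi].$$

### Previous results

- For $\rho=\pi$ there is no constraint. By Smale [Sm], the space is homotopy equivalent to $SO(3)\times(\Omega S^3\sqcup\Omega S^3)$.
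- For $\rho=\pi/2$, the case of locally convex curves, Little [L] found three components. Saldanha [Sa] determined their homotopy types.
- Saldanha and Zühlke [SZ] proved that the homeomorphism type depends only on $\rho$. They showed that there are $n=\lfloor\pi/\rho\rfloor+1$ components $\mathcal C_1,\dots,\mathcal C_n$, where $\mathcal C_j$ contains the $j$-fold circles, and that $\mathcal C_j\simeq SO(3)$ for $j\le n-2$.
- Zühlke [Zü] showed that the inclusion into the space of all immersions is not a homotopy equivalence when $\rho\le2\pi/3$.
- Zhou [Zh] constructed additional homotopy and cohomology classes for curves with certain prescribed end frames.

The homotopy types of $\mathcal C_{n-1}$ and $\mathcal C_n$ were known only for $\rho=\pi/2$ and $\rho=\pi$. The introduction of [SZ] makes two conjectures.

1. These components have the form $SO(3)\times(\Omega S^3\vee S^{2n_1}\vee S^{2n_2}\vee\cdots)$. No formula for the $n_i$ is proposed.
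2. Different values of $\rho$ give different homotopy types.

### New results

For $\rho<\pi$ and $m\ge1$, set
$$d_m=2\left\lceil\frac{m\rho}{\pi-\rho}\right\rceil-2 .$$

**Theorem A.** *If $\rho<\pi$, then*
$$\mathcal C_{\kappa_1}^{\kappa_2}\simeq SO(3)\times\Big[\Big(\Omega S^3\vee\bigvee_{m\text{ odd}}S^{d_m}\Big)\sqcup\Big(\Omega S^3\vee\bigvee_{m\text{ even}}S^{d_m}\Big)\Big].$$

A summand $S^0$ adds an isolated point, and $d_m=0$ exactly when $m\le n-2$. Thus, for $j=n-1$ and $j=n$,
$$\mathcal C_j\simeq SO(3)\times\big(\Omega S^3\vee S^{d_j}\vee S^{d_{j+2}}\vee S^{d_{j+4}}\vee\cdots\big).$$
For $\rho=\pi/2$ we get $d_m=2m-2$, which is Saldanha's theorem.

**Theorem B.** *For every $\rho\in(0,\pi]$ and $j\geq1$, the rational Betti numbers of $\mathcal C_{\kappa_1}^{\kappa_2}$ satisfy*
$$b_0+b_2+\dots+b_{2j-2}=j+\lfloor j\pi/\rho\rfloor .$$
*Hence two such spaces are homotopy equivalent if and only if they have the same $\rho$. In particular, for $\rho<\pi$ the inclusion into the space of all immersions is never a homotopy equivalence.*

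### Method

Ayala and Rubinstein [AR] classify planar bounded curvature paths by cutting them into fragments, replacing the fragments by standard pieces, and deforming to an extremal of length. Their classes are either trapped or *free*, meaning that they contain arbitrarily long paths.

We carry out this idea for families of curves. We increase a weighted length $\Lambda$, chosen so that a family can be trapped only at an $m$-fold great circle. That circle contributes one cell of dimension $d_m$ (§§3–4). Fragmentation and replacement then show that the long curves account for $\Omega S^3$ (§5).

The device of spreading loops along a curve is taken from [Sa, SZ], and [SZ] also lengthens individual curves by grafting. Lemma 3 is a computation in the style of Pontryagin's maximum principle. Of the results listed above, the proof of Theorem A uses only that the space depends on $\rho$ alone.

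## 2. Curves as controls

Assume $\rho<\pi$ and put
$$k=\frac{\pi}{\pi-\rho}>1,\qquad \tau=\cot\frac{\pi}{2k}=\tan\frac\rho2 .$$
By [SZ] we may take $(\kappa_1,\kappa_2)=(-\tau,\tau)$. Note that
$$d_m=2\,\#\{j\in\mathbb Z: m<j<km\}.$$
This is nondecreasing in $m$ and in $k$, and tends to infinity with $m$.

Let $H=\mathbb R\times L^2[0,1]$. A *control* $u=(T,y)\in H$ determines a frame $(\gamma,\mathbf t,\mathbf n):[0,1]\to SO(3)$, starting at the identity, by
$$\dot\gamma=T\mathbf t,\qquad \dot{\mathbf t}=-T\gamma+y\mathbf n,\qquad \dot{\mathbf n}=-y\mathbf t .$$
If $T>0$, the curve $\gamma$ has length $T$ and curvature $\kappa=y/T$. Let $Ju$ be the lift of the frame to $S^3$ starting at $1$, and let $\operatorname{ev}(u)=Ju(1)$.

The map $\operatorname{ev}:H\to S^3$ is smooth, with derivatives bounded on bounded sets. Identify the Lie algebra with $(\mathbb R^3,\times)$. The right-translated differential of $\operatorname{ev}$ is
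$$D_u(S,x)=\int_0^1(S\,\mathbf n+x\,\gamma)\,dt .$$
It is onto when $T>0$. Indeed, a nonzero vector orthogonal to $\gamma$ throughout is also orthogonal to $\mathbf t$. Then $\mathbf n$ is constant and parallel to it, so it is not orthogonal to $\int\mathbf n$.

If $u_i\to u$ weakly, the frames converge uniformly, by Arzelà–Ascoli and the integral form of the equations. Hence $\operatorname{ev}(u_i)\to\operatorname{ev}(u)$, and $D_{u_i}\to D_u$ in norm.

Let $C=\{(T,y):|y|\le\tau T\text{ a.e.}\}$, a closed convex cone. Call $u$ *strict* if $\|y\|_\infty<\tau T$. Give the set of strict controls the direct limit topology of its subsets $\{\|\kappa\|_\infty\le\tau'\}\subset H$, for $\tau'<\tau$. A *family* is a continuous map from a compact space. Thus a family of strict controls is a norm-continuous map with $\sup\|\kappa\|_\infty<\tau$.

Write $uv$ for the concatenation, reparametrized with constant speed. Then $\operatorname{ev}(uv)=\operatorname{ev}(u)\operatorname{ev}(v)$. Cutting and concatenating are continuous in families.

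Fix $\varepsilon=\pm1$ and let
$$F=F_\varepsilon=\{u\text{ strict}:\operatorname{ev}(u)=\varepsilon\}.$$
Let $F^{\rm sm}\subset F$ consist of the controls with $y\in C^{\ell-2}(\mathbb R/\mathbb Z)$, with the $C^{\ell-2}$ topology. Normalizing the initial frame and the speed gives
$$\mathcal C_{-\tau}^{\tau}\simeq SO(3)\times(F^{\rm sm}_{-1}\sqcup F^{\rm sm}_{+1}).\tag{1}$$
Let $E_N\subset H$ consist of the controls for which $y$ is a trigonometric polynomial of degree at most $N$.

**Lemma 1.** *If $U\subset F$ is relatively open in norm, then $\varinjlim_N(U\cap E_N)\to U$ is a weak homotopy equivalence. So is $F^{\rm sm}\to F$.*

*Proof.* Take a family in $U$. By compactness, there is $N_0$ such that $D_u|_{E_{N_0}}$ is onto for all its members. Let $A_u$ be the adjoint of this restriction. On a neighbourhood of the family in $H$, the implicit function theorem gives a continuous map $P(u)=u+A_u\lambda(u)$ that fixes the family and satisfies $\operatorname{ev}P(u)=\varepsilon$.

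Let $\Pi_N$ replace $y$ by its $N$-th Fejér mean. It does not increase $\|y\|_\infty$, and $\Pi_Nu\to u$ uniformly on the family. For large $N$, consider the homotopy
$$P\big((1-s)u+s\Pi_Nu\big),\qquad 0\le s\le1.$$
The corrections made by $P$ are small and lie in $E_{N_0}$, so they are small in the supremum norm. The homotopy therefore stays in $U$. It ends in $E_N$ and keeps members of $E_N$ in $E_N$. Applied to discs with boundary in some $E_{N'}$, this proves the first claim.

For a family in $F^{\rm sm}$, the homotopy is continuous in $F^{\rm sm}$. So $\varinjlim(F\cap E_N)\to F^{\rm sm}$ is also a weak equivalence, and the second claim follows. ∎

## 3. The weighted length

For $|\psi|\le\pi/2k$, consider the hypocycloid arc
$$a=\cos k\psi\cos\psi+k\sin k\psi\sin\psi,\qquad b=\cos k\psi\sin\psi-k\sin k\psi\cos\psi .$$
Define $f=f_k$ parametrically by
$$\kappa=b/a,\qquad f(\kappa)=1/a .$$

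**Lemma 2.** *This defines an even continuous function on $[-\tau,\tau]$, smooth in the interior, with*
$$\frac2\pi\le f\le f(0)=1,\qquad f''\le f''(0)=-\frac1{k^2-1},$$
$$f-\kappa f'=\frac{\cos\psi}{\cos k\psi},\qquad f'=\frac{\sin\psi}{\cos k\psi}.\tag{2}$$
*In particular, $f'$ maps $(-\tau,\tau)$ onto $\mathbb R$. On the region $|\kappa|<\tau(k)$, the function $f_k(\kappa)$ is jointly continuous and nondecreasing in $k$.*

*Proof.* Direct calculation gives
$$\frac{d}{d\psi}(a,b)=(k^2-1)\cos k\psi\,(\sin\psi,-\cos\psi),\qquad a\cos\psi+b\sin\psi=\cos k\psi .$$
Hence $1\le a\le k\sin(\pi/2k)\le\pi/2$, and
$$\frac{d\kappa}{d\psi}=-\frac{(k^2-1)\cos^2k\psi}{a^2}.$$
So $\kappa$ decreases from $\tau$ to $-\tau$, and (2) follows. Differentiating once more,
$$f''=-\frac{a^3}{(k^2-1)\cos^4k\psi}\le-\frac1{k^2-1}.$$
Joint continuity follows from the implicit function theorem. A concave function is the minimum of its tangent lines, so
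$$f_k(\kappa)=\min_{|\psi|<\pi/2k}\frac{\cos\psi+\kappa\sin\psi}{\cos k\psi}.$$
The numerators are positive. Increasing $k$ shrinks the range of $\psi$ and decreases the denominators, which proves monotonicity. ∎

For $u\in C$ define
$$\Lambda(u)=\int_\gamma f(\kappa)\,ds=T\int_0^1f(y/T)\,dt,\qquad\Lambda(0)=0.$$
This functional is concave, positively homogeneous and norm-continuous. It is therefore weakly upper semicontinuous. It is additive under concatenation, and $2T/\pi\le\Lambda\le T$.

The $m$-fold great circle is $c_m=(2\pi m,0)$. It satisfies $\operatorname{ev}(c_m)=(-1)^m$ and $\Lambda(c_m)=2\pi m$. The next lemma is the reason for our choice of $f$.

**Lemma 3.** *Let $k$ be irrational, and let $u\in C$ have $T>0$ and $\operatorname{ev}(u)=\pm1$. Suppose that $\mu\in\{0,1\}$ and $\lambda\in\mathbb R^3$ are not both zero, and that*
$$\mu\big(\Lambda(v)-\Lambda(u)\big)\le\langle\lambda,D_u(v-u)\rangle\quad\text{for all }v\in C.\tag{3}$$
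*Then $\mu=1$ and $u=c_m$ for some $m$.*

*Proof.* Use arc length $s$, and put $p=\langle\lambda,\mathbf n\rangle$, $q=\langle\lambda,\gamma\rangle$, $r=\langle\lambda,\mathbf t\rangle$. Then
$$p'=-\kappa r,\qquad q'=r,\qquad r'=-q+\kappa p .$$
These three functions have the same values at $s=0$ and $s=T$.

Varying $y$ in (3) shows that, almost everywhere, $\kappa(s)$ attains
$$g(q(s)):=\max_{|\kappa|\le\tau}\big(\mu f(\kappa)-q(s)\kappa\big).$$
The function $g\circ q$ is Lipschitz. For almost every $s_0$, the nonnegative function
$$s\mapsto g(q(s))-\mu f(\kappa(s_0))+q(s)\kappa(s_0)$$
vanishes at $s_0$. Thus $(g\circ q)'=-\kappa r=p'$ almost everywhere. Taking $v=0$ and $v=2u$ in (3) gives $\int(g(q)-p)\,ds=0$. Therefore $p=g(q)$ identically.

*Case $\mu=0$.* Here $p=\tau|q|$, and $\kappa=-\tau\operatorname{sign}q$ where $q\neq0$. So $q''=-\omega^2q$ with $\omega=\sqrt{1+\tau^2}$. Since $\lambda\ne0$, the function $q$ is not identically zero. Hence $T=2\pi j/\omega$ for an integer $j\ge1$, and $\kappa$ alternates between $\pm\tau$ on intervals of length $\pi/\omega$.

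On each such interval the frame makes a half-turn about $\mathbf n\pm\tau\gamma$. In the moving frame these two axes make the angle $2\arctan\tau=\rho$. The product of the two half-turns is a rotation by $2\rho$, and the final frame is conjugate to its $j$-th power. Closure forces $j\rho\in\pi\mathbb Z$, which is impossible because $\rho/\pi=1-1/k$ is irrational.

*Case $\mu=1$.* Now $q=f'(\kappa)$ and $p=f-\kappa f'$. By (2), the point $(p,q)$ has polar angle $\psi$ and radius $R=\sec k\psi$. With $G=|\lambda|$,
$$r^2+\sec^2k\psi=G^2.\tag{4}$$
If $G=1$, then $\psi=0$ and $\kappa=0$ throughout, so $u=c_m$.

Suppose $G>1$. Then (4) is a smooth oval in the $(\psi,r)$-plane, and
$$\psi'=\frac{pq'-qp'}{R^2}=\frac{r\,f(\kappa)}{R^2}.$$
Where $r=0$, the numbers $q$ and $\kappa$ are nonzero and have opposite signs, so $r'\neq0$. Thus $(\psi,r)$ moves around the oval without stopping, and makes a whole number $j\ge1$ of circuits.

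Since $|r|<G$, the vector $\mathbf t$ is never parallel to $\lambda$. Its longitude $\chi$ about the axis $\lambda$ satisfies
$$\chi'=\frac{G\langle\lambda,\mathbf t\times\mathbf t'\rangle}{G^2-r^2}=\frac{G(p+\kappa q)}{R^2}=\frac{G\,f(\kappa)}{R^2}.$$
So $d\chi=G\,d\psi/r$. Substitute $x=\sin k\psi$ and put $x_0=\sqrt{1-G^{-2}}$. The increase of $\chi$ in one circuit is
$$\oint\frac{G\,d\psi}{r}=\frac2k\int_{-x_0}^{x_0}\frac{dx}{\sqrt{x_0^2-x^2}}=\frac{2\pi}{k},$$
independently of $G$. Since $\mathbf t$ is a closed curve, $j/k$ is an integer. This contradicts irrationality. ∎

### The second variation

Put
$$\Lambda_0(T,y)=T-\frac{\|y\|_2^2}{2(k^2-1)T}.$$
By Lemma 2, $\Lambda-\Lambda_0$ is concave and nonpositive on $C\setminus\{0\}$. On each fixed $E_N$ it vanishes to third order at $c_m$.

Near $c_m$, define $\Phi(u)=\log((-1)^m\operatorname{ev}u)\in\mathbb R^3$. Then $d\Phi_u=D_u$ wherever $\Phi(u)=0$. The function $\Psi=\Lambda_0-\Phi_3$ is smooth near $c_m$ in $H$, and $d\Psi_{c_m}=0$. Let $B$ be its Hessian at $c_m$. The space $V=\ker D_{c_m}$ consists of the vectors $(0,x)$ for which $x$ has no Fourier component of frequency $m$.

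**Lemma 4.** *Let $h=(0,x)\in V$, and let $x_j$ be the component of $x$ of frequency $j\ge0$. Then*
$$B(h,h)=\frac1{2\pi m}\sum_{j\ne m}\left(\frac1{(j/m)^2-1}-\frac1{k^2-1}\right)\|x_j\|_2^2 .$$

*Proof.* By continuity we may take $x$ smooth. Choose a $2\pi m$-periodic function $\zeta(\theta)$ with
$$\zeta''+\zeta=\frac{x(\theta/2\pi m)}{2\pi m}.$$
The closed curve with latitude $s\zeta(\theta)$ at longitude $\theta$ has curvature $s(\zeta''+\zeta)+O(s^2)$ and length
$$2\pi m+\frac{s^2}2\int(\zeta'^2-\zeta^2)\,d\theta+O(s^3).$$
Its controls form a smooth path in $\Phi^{-1}(0)$ with initial velocity $h$. Along this path $\Psi=\Lambda_0$, so
$$B(h,h)=\int\Big(\zeta'^2-\zeta^2-\frac{(\zeta''+\zeta)^2}{k^2-1}\Big)d\theta .$$
Expanding in Fourier series gives the formula. ∎

For irrational $k$ we obtain a $B$-orthogonal splitting $V=V_+\oplus V_-$. The space $V_+$ is spanned by the frequencies $m<j<km$ and has dimension $d_m$. The form $B$ is positive definite on $V_+$ and uniformly negative definite on $V_-$.

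## 4. One cell for each circle

The unit tangent of a closed curve in $C$ has mean zero and speed at most $\sqrt{1+\tau^2}$. So the lengths of such curves are bounded away from zero. Hence, for fixed $T_1$, the set
$$K_N=\{u\in C\cap E_N:\operatorname{ev}(u)=\varepsilon,\ 0<T\le T_1\}$$
is compact. The next lemma treats its interior and boundary points together.

**Lemma 5.** *Let $k$ be irrational and fix $T_1$. For all large $N$, every $u\in K_N$ has the following properties.*

1. *The map $D_u|_{E_N}$ is onto.*
2. *Unless $u$ is some $c_m$, there is a strict $v\in E_N$ with $D_u(v-u)=0$ and $\Lambda(v)>\Lambda(u)$.*

*Proof.* Suppose that $u_N\in K_N$ is a counterexample for infinitely many $N$. Pass to a subsequence with weak limit $u$. Then $u\in C$, its length is positive, and $\operatorname{ev}(u)=\varepsilon$.

*Step 1: bounded multipliers.* By the case $\mu=0$ of Lemma 3, the convex set $D_u(C-u)$ has no supporting plane at $0$. So it contains $0$ in its interior. Strict trigonometric controls are dense in $C$. We can therefore choose finitely many of them, $v_i$, and $\delta>0$, such that the convex hull of the vectors $D_{u_N}(v_i-u_N)$ contains the $\delta$-ball about $0$ for all large $N$.

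This proves property 1 for $u_N$. It also gives a strict point in the convex set
$$\{v\in C\cap E_N:D_{u_N}(v-u_N)=0\}.\tag{5}$$
Strict points are then dense in this set. Since property 2 fails, $u_N$ is not any $c_m$, and $u_N$ maximizes $\Lambda$ on (5).

The concave function
$$\xi\mapsto\sup\{\Lambda(v):v\in C\cap E_N,\ D_{u_N}(v-u_N)=\xi\}$$
is finite at $0$, which is interior to its domain. A supergradient $\lambda_N$ at $0$ satisfies
$$\Lambda(v)-\Lambda(u_N)\le\langle\lambda_N,D_{u_N}(v-u_N)\rangle\qquad(v\in C\cap E_N).$$
Testing with the $v_i$ gives $|\lambda_N|\le T_1/\delta$.

*Step 2: strong convergence to a circle.* Pass to a subsequence with $\lambda_N\to\lambda$. By density,
$$\Lambda(v)-\liminf\Lambda(u_N)\le\langle\lambda,D_u(v-u)\rangle\qquad(v\in C).$$
Upper semicontinuity now gives (3) with $\mu=1$, so $u=c_m$ for some $m$. Taking $v=c_m$ gives $\liminf\Lambda(u_N)\ge2\pi m$. The lengths converge to $2\pi m$, and $\Lambda\le\Lambda_0$. Hence $u_N\to c_m$ in norm.

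*Step 3: improvement near the circle.* Put $\eta=\|u_N-c_m\|>0$. Since $\Phi(u_N)=0$,
$$u_N-c_m=h_++h_-+O(\eta^2),\qquad h_\pm\in V_\pm .$$
The constants here and below are independent of $N$. It follows that
$$D_{u_N}(c_m+2h_+-u_N)=O(\eta^2).$$
The maps $D_{u_N}|_{E_m}$ have uniformly bounded right inverses, because $D_{c_m}|_{E_m}$ is onto. So the set (5) contains a point
$$v=c_m+2h_++O(\eta^2)$$
that lies in the fixed space $E_{\lceil km\rceil}$. For some constant $\alpha>0$ and all large $N$,
$$
\begin{aligned}
(d\Lambda_0)_{u_N}(v-u_N)&=d\Psi_{u_N}(v-u_N)\\
&=B(h_+,h_+)-B(h_-,h_-)+O(\eta^3)\ \ge\ \alpha\eta^2 .
\end{aligned}
$$
The function $Q=\Lambda-\Lambda_0$ is concave, with $Q(u_N)\le0$ and $Q(v)=O(\eta^3)$. Its one-sided derivative at $u_N$ in the direction $v-u_N$ is therefore at least $Q(v)-Q(u_N)\ge-O(\eta^3)$.

For large $N$, then, $\Lambda$ increases from $u_N$ towards $v$. This contradicts maximality on (5). ∎

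From now on, all indices $m$ satisfy $(-1)^m=\varepsilon$. Put
$$Y_m=\{u\in F:\Lambda(u)>2\pi m\},$$
so that $Y_m=F$ for $m\le0$. We write $Y_m^k$ when $k$ varies. By Lemma 2, $Y_m^{k'}\subset Y_m^k$ for $k'<k$, and every family in $Y^k_m$ is a family in $Y_m^{k'}$ for all $k'<k$ close enough to $k$.

**Proposition 6.** *For every $k>1$ and $m\ge1$, there is a $d_m$-disc $\Delta\subset Y_{m-2}$ with $\partial\Delta\subset Y_m$ such that*
$$Y_m\cup_{\partial\Delta}\Delta\longrightarrow Y_{m-2}$$
*is a weak homotopy equivalence.*

*Proof.* First let $k$ be irrational. Choose a small smooth disc $\Delta\subset F\cap E_{\lceil km\rceil}$, centred at $c_m$ and tangent to $V_+$. By Lemma 4 we may assume $\Lambda>2\pi m$ on $\Delta\setminus\{c_m\}$.

Fix $T_1>\pi^2(m+1)$, and take $N\ge km$ large enough for Lemma 5. The set $Z=E_N\cap\operatorname{ev}^{-1}(\varepsilon)$ is a manifold near $K_N$. By Lemma 4, $c_m$ is a nondegenerate critical point of $-\Lambda$ on $Z$, of index $d_m$.

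For $2\pi(m-2)<\alpha<2\pi m<\beta<2\pi(m+1)$, consider the compact slab
$$K=\{u\in K_N:\alpha\le\Lambda(u)\le\beta\}.$$
Every point of $K$ has $T<T_1$. Near each point of $K\setminus\{c_m\}$, the surjectivity in Lemma 5 lets us choose its strict control $v=v(u)$ smoothly in $u$. The field $v(u)-u$ is tangent to $Z$. At strict points, concavity gives
$$d\Lambda_u(v(u)-u)\ge\Lambda(v(u))-\Lambda(u)>0.$$

Use a finite partition of unity to patch these fields with the Euclidean gradient of $\Lambda$ in a small Morse chart at $c_m$. The resulting field equals that gradient near $c_m$ and has two further properties.

- Outside any neighbourhood of $c_m$, the derivative of $\Lambda$ along it has a positive lower bound on $K\cap F$.
- A forward trajectory starting at a strict control stays strict while it is in $K$. Indeed, the function $w=\tau T-\|y\|_\infty$ satisfies $w(u+s(v-u))\ge(1-s)w(u)$. Outside the chart, $w$ therefore decays at most exponentially.

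These are the properties of the flow for which compactness is used in the proofs of the basic theorems of Morse theory [M, Theorems 3.1 and 3.2]. Those proofs show that, within $F\cap E_N$, the set $\{\Lambda\ge\alpha\}$ is obtained up to homotopy from $\{\Lambda\ge\beta\}$ by attaching the unstable disc of $c_m$. They also show that changing $\alpha$ or $\beta$ within the stated ranges changes these sets by homotopy equivalences. Let $\alpha\downarrow2\pi(m-2)$ and $\beta\downarrow2\pi m$.

We may use $\Delta$ in place of the unstable disc. To see this, shrink $\Delta$ radially into the Morse chart, where it is a graph over the unstable coordinates, and then scale the stable coordinates to zero. Its boundary stays in $\{\Lambda>2\pi m\}$ throughout.

This proves the assertion after intersecting with $E_N$, for all large $N$ and with the same $\Delta$. Lemma 1 completes the irrational case.

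Now let $k$ be rational. Choose an irrational $k_0\in(1,k)$ such that $[k_0m,km)$ contains no integer. For irrational $k'\in[k_0,k)$, the space $V_+$ is independent of $k'$ and has dimension $d_m(k)$. Since $\Lambda$ is nondecreasing in $k'$, the disc chosen for $k_0$ works for all these $k'$. Pass to the direct limit as $k'\uparrow k$, using the remark before the proposition. ∎

## 5. Long curves are free in families

Let $\Omega\simeq\Omega S^3$ be the space of paths in $S^3$ from $1$ to $\varepsilon$. We show that $J:Y_m\to\Omega$ is highly connected when $m$ is large.

**Lemma 7.** *Fix $T>0$ and $0\le\tau'<\tau$. There is a neighbourhood $O$ of $1\in S^3$ with the following property. To every control $u$ of length $T$ with $|\kappa|\le\tau'$, and every $g\in O$, one can continuously assign a strict control $u[g]$ such that*
$$\operatorname{ev}(u[g])=\operatorname{ev}(u)\,g,\qquad u[1]=u .$$

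*Proof.* These controls form a weakly compact set, so the matrices $D_uD_u^*$ are uniformly invertible. The maps $\lambda\mapsto\operatorname{ev}(u+D_u^*\lambda)$ have uniformly bounded second derivatives near $0$. The inverse function theorem thus applies on a neighbourhood of uniform size.

Both components of $D_u^*\lambda=(\int\langle\lambda,\mathbf n\rangle,\langle\lambda,\gamma\rangle)$ are bounded pointwise by $|\lambda|$. For small $O$, the new curvature is therefore at most $(\tau+\tau')/2$ in absolute value. ∎

Let $\sigma=c_2$, so that $\operatorname{ev}(\sigma)=1$. Take $O$ from Lemma 7 for $T=4\pi$ and $\tau'=0$. Given a family $z$ in $\Omega$, take $N$ so large that $z(s)^{-1}z(t)\in O$ whenever $|s-t|\le1/N$. Define a family in $F$ by
$$\Sigma_Nz=\sigma[g_1]\cdots\sigma[g_N],\qquad g_i=z\big(\tfrac{i-1}N\big)^{-1}z\big(\tfrac iN\big).$$

**Lemma 8.** *Let $u$ be a family in $F$ and $z$ a family in $\Omega$. For all large $N$,*
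$$u\sigma^N\simeq\Sigma_NJu\ \text{ in }F,\qquad J\Sigma_Nz\simeq z\ \text{ in }\Omega .$$

*Proof.* Cut $u$ into $N$ fragments $u_i$ of equal length. Inserting $\sigma$ at any point of a curve does not change its endpoint. Sliding the insertion points gives
$$u\sigma^N\simeq u_1\sigma\,u_2\sigma\cdots u_N\sigma .$$
Write $u_i=u_i'u_i''$, where $u_i''$ grows from the empty curve to all of $u_i$. The curves $u_i'\,\sigma[\operatorname{ev}u_i'']$ deform $u_i\sigma$ into $\sigma[\operatorname{ev}u_i]$ with fixed endpoints. This proves the first claim.

The same two homotopies make sense for arbitrary paths in $S^3$. They show that $J\Sigma_Nz$ is homotopic to $z$ followed by $N$ translated copies of the loop $J\sigma$. That loop is contractible. ∎

Apply $\Sigma_N$, with $\varepsilon=1$, to a path in $\Omega$ from $J\sigma$ to $J(\sigma^2)$. Lemma 8 then gives an integer $N_0$ with
$$\sigma^{N_0}\simeq\sigma^{N_0+1}\quad\text{in }F_{+1}.\tag{6}$$

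**Lemma 9.** *For each $\tau'<\tau$ there is an integer $L$ with the following property. Every family $u$ of controls of length $L$ with $|\kappa|\le\tau'$ is homotopic to $u\sigma$ through strict controls, with $\operatorname{ev}(u)$ fixed.*

*Proof.* Cut $u=u_1\cdots u_L$ into fragments of length one. Put $h_i=\operatorname{ev}(u_{i+1}\cdots u_L)$, with $h_L=1$. Let $\sigma_\theta=(\theta,0)$ be the geodesic arc of length $\theta$. For $0\le\theta\le4\pi N_0$, set
$$g_i=h_i\operatorname{ev}(\sigma_{\theta/L})^{-1}h_i^{-1}.$$
If $L$ is large, all the $g_i$ lie in the neighbourhood given by Lemma 7 for $T=1$ and $\tau'$. The endpoint of
$$u_1[g_1]\cdots u_L[g_L]\,\sigma_\theta$$
telescopes to $\operatorname{ev}(u)\operatorname{ev}(\sigma_{\theta/L})^{-L}\operatorname{ev}(\sigma_\theta)=\operatorname{ev}(u)$.

Increasing $\theta$ therefore deforms $u$ to a family of the form $\bar u\sigma^{N_0}$. By (6),
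$$u\simeq\bar u\sigma^{N_0}\simeq\bar u\sigma^{N_0}\sigma\simeq u\sigma .\qquad∎$$

**Proposition 10.** *Fix $d\ge1$. For all large $m$, the map $J:Y_m\to\Omega$ induces isomorphisms on $\pi_i$ for $0\le i\le d$.*

*Proof.* By Lemma 8, every family $z$ in $\Omega$ is homotopic to the image of $(\Sigma_Nz)\sigma^{N'}$. This family lies in $Y_m$ when $2N'>m$. Since $\Omega$ is simply connected, it remains to prove the following: if $i\le d$ and $u:S^i\to Y_m$ has $Ju$ null-homotopic, then $u$ is null-homotopic in $Y_m$.

Fix $k_0\in(1,k)$, and take $m$ so large that $d_{m+2}(k_0)>d$. The family $u$ lies in $Y_m^{k'}$ for some $k'\in[k_0,k)$. Let $L$ be given by Lemma 9 for $\tau'=\tau(k')$.

We lengthen the family while keeping this smaller curvature bound. By Proposition 6 for $k'$, the pair $(Y_m^{k'},Y_{m'}^{k'})$ is $d$-connected for every $m'>m$. After a homotopy in $Y_m^{k'}\subset Y_m$, we may therefore assume that all the curves have $|\kappa|\le\tau'$ and length greater than $L+\pi^2m$.

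Write $u=u'u''$, where $u'$ has length $L$. Then $\Lambda(u'')>2\pi m$. Apply Lemma 9 repeatedly to $u'$, leaving $u''$ unchanged, and slide the new loops to the end. This gives
$$u\simeq u\sigma^N\quad\text{in }Y_m,\qquad\text{for every }N.$$

For large $N$, Lemma 8 gives $u\sigma^N\simeq\Sigma_NJu$ in $F$. Applying $\Sigma_N$ to a null-homotopy of $Ju$ contracts the latter family in $F$. Appending $\sigma^{N'}$, with $2N'>m$, places this whole contraction in $Y_m$. So $u\simeq u\sigma^{N+N'}$ is null-homotopic in $Y_m$. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Let $m_0$ be the least positive index of parity $\varepsilon$ with $d_{m_0}>0$, and put $Y=Y_{m_0-2}$. By Proposition 6, $F$ is weakly equivalent to the disjoint union of $Y$ and one point for each positive index $m<m_0$. All remaining cells have dimension at least two. By Propositions 6 and 10, every $Y_m$ with $m\ge m_0-2$ is therefore simply connected.

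*The cells are attached trivially.* Let $m\ge m_0$, and let $\varphi:S^{d_m-1}\to Y_m$ be the attaching map from Proposition 6. The numbers $d_m$ are nondecreasing, so $(Y_m,Y_{m'})$ is $(d_m-1)$-connected for all $m'>m$. Hence $\varphi$ can be pushed into $Y_{m'}$ for arbitrarily large $m'$.

The map $J\varphi$ is null-homotopic, because it extends over $\Delta$. By Proposition 10, $\varphi$ is null-homotopic in $Y_m$. We obtain a map $s_m:S^{d_m}\to Y_{m-2}$ that, together with the inclusion, induces an isomorphism
$$H_*(Y_m)\oplus\widetilde H_*(S^{d_m})\cong H_*(Y_{m-2}).\tag{7}$$

*The loop space summand.* Choose a CW model $W\to\Omega$, with skeleta $W^j$. For $j\ge1$, choose increasing indices $m_j>m_0$ such that $J:Y_{m_j}\to\Omega$ is an isomorphism on $\pi_i$ for $i\le j+1$.

Up to homotopy, $W^j\to\Omega$ has a unique lift $\iota_j:W^j\to Y_{m_j}$. By uniqueness, $\iota_{j+1}|_{W^j}\simeq\iota_j$ in $Y_{m_j}$. Homotopy extension then gives a map $\iota:W\to Y$ with $\iota|_{W^j}\simeq\iota_j$ in $Y$ for all $j$.

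After adjusting base points, consider
$$\iota\vee\bigvee s_m:\ W\vee\bigvee_{m\ge m_0}S^{d_m}\longrightarrow Y.\tag{8}$$
Fix a degree $i$. Take $j>i$ so large that $d_m>i$ for $m>m_j$. Then $\iota_j$ induces an isomorphism $H_i(W)\cong H_i(Y_{m_j})$. Applying (7) finitely many times shows that (8) is an isomorphism on $H_i$. Both sides are simply connected, so (8) is a weak equivalence.

Thus $F_\varepsilon$ has the weak homotopy type of
$$\Omega S^3\vee\bigvee_{m\ge1,\ (-1)^m=\varepsilon}S^{d_m}.$$
Now apply Lemma 1 and (1). The space $\mathcal C_{\kappa_1}^{\kappa_2}$ is a metrizable Banach manifold, so it has the homotopy type of a CW complex [P]. The weak equivalence is therefore a homotopy equivalence. ∎

**Proof of Theorem B.** The rational homology of $\Omega S^3$ has rank one in each even degree and vanishes in odd degrees. That of $SO(3)$ has rank one in degrees $0$ and $3$ and vanishes otherwise.

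For $\rho<\pi$, we have $d_m\le2j-2$ exactly when $m\le j(\pi-\rho)/\rho$. Theorem A gives
$$b_0+b_2+\dots+b_{2j-2}=2j+\left\lfloor\frac{j(\pi-\rho)}\rho\right\rfloor=j+\left\lfloor\frac{j\pi}\rho\right\rfloor .$$
For $\rho=\pi$, the same formula follows from Smale's theorem.

Dividing by $j$ and letting $j\to\infty$ recovers $1+\pi/\rho$, so the homotopy type determines $\rho$. Conversely, spaces with the same $\rho$ are homeomorphic by [SZ]. ∎
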